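# Exact covers of intervals by residue classes with distinct moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integers cannot be partitioned into two or more residue classes with distinct moduli, if the classes are finite in number. We show that long intervals behave quite differently. Let $\varepsilon>0$, let $N$ be large, and let $M$ be any set of integers between $\varepsilon N$ and $N$ with $\sum_{n\in M}1/n\ge 1+\varepsilon$. Then some residue classes with distinct moduli from $M$ cover each of $1,\dots,N$ exactly once. This answers questions of Myerson, Poon and Simpson on incongruent restricted disjoint covering systems: the least modulus can be arbitrarily large, and every class can be required to contain arbitrarily many points of the interval. We also prove the Crittenden–Vanden Eynden conjecture for pairwise disjoint classes.

## 1. Introduction

Write $a(n)$ for the residue class $a+n\mathbb Z$, and $[a,b]$ for the set of integers $x$ with $a\le x\le b$. Let $[\![P]\!]$ be $1$ if the statement $P$ holds and $0$ otherwise. A finite system
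$$A=\{a_s(n_s)\}_{s=1}^k \tag{1}$$
has the covering function $w_A(x)=\sum_{s=1}^k[\![x\in a_s(n_s)]\!]$. We call $A$ an *exact cover* of a set $X\subseteq\mathbb Z$ if $w_A=1$ on $X$.

Covers of $\mathbb Z$ with distinct moduli greater than $1$ are severely restricted. By the theorem of Davenport, Mirsky, Newman and Rado (see [5]), none of them is exact. Filaseta, Ford, Konyagin, Pomerance and Yu [6] showed that the moduli cannot all lie between $\varepsilon N$ and $N$ when $N$ is large, and Hough [8] proved that the least modulus is bounded. Some modulus must be divisible by $2$ or $3$ (Hough and Nielsen [9]), and some modulus must divide another (Balister, Bollobás, Morris, Sahasrabudhe and Tiba [1]).

Myerson, Poon and Simpson [12] introduced a finite version. An *incongruent restricted disjoint covering system* (IRDCS) on $[1,N]$ is an exact cover of $[1,N]$ with distinct moduli in which each class contains at least two points of $[1,N]$. For example,
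$$\{0(3),\ 0(4),\ 0(5),\ 1(6),\ 2(9)\}$$
is an IRDCS on $[1,11]$. Their open problems include the following, which we paraphrase.

(a) Can all the moduli of an IRDCS be odd?

(b) Can the least modulus be arbitrarily large?

(c) Given $t>2$, can every class contain at least $t$ points of the interval?

The system $\{0(1)\}$ is of course excluded. Emanuel [4] answered (a) by finding examples. As far as we know, (b) and (c) have remained open. We settle both by showing that a condition on the reciprocal sum of the available moduli is all that is needed.

**Theorem 1.** *For every $\varepsilon>0$ there is an $N_0$ with the following property. If $N\ge N_0$ and $M\subseteq[\varepsilon N,N]$ satisfies*
$$\sum_{n\in M}\frac1n\ge 1+\varepsilon, \tag{2}$$
*then $[1,N]$ has an exact cover whose moduli are distinct elements of $M$.*

The constant $1$ in (2) cannot be lowered. Indeed, any cover (1) of $[1,N]$ satisfies
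$$N\le\sum_{s=1}^k\Big(\frac N{n_s}+1\Big), \tag{3}$$
so $\sum_s1/n_s\ge t/(t+1)$ if all the moduli are at most $N/t$.

Let us say *$t$-system* for an IRDCS in which each class contains at least $t$ points of the interval.

**Corollary 1.** *Fix an integer $t\ge2$.*

(i) *Let $D$ be a set of positive integers of positive lower density. There is a $c>0$ such that for all large $N$ some $t$-system on $[1,N]$ has all its moduli in $D\cap[cN,N]$.*

(ii) *Let $\mu_t(N)$ be the largest possible least modulus of a $t$-system on $[1,N]$. Then*
$$\frac1{et}\le\liminf_{N\to\infty}\frac{\mu_t(N)}N\le\limsup_{N\to\infty}\frac{\mu_t(N)}N\le\frac{e^{1/(t-1)}}{e(t-1)}.$$

(iii) *For all large $N$ there is a $t$-system on $[1,N]$, with moduli greater than $1$, in which no modulus divides another.*

*Proof.* A class with modulus at most $N/t$ has at least $t$ points in $[1,N]$. So for existence it suffices to apply Theorem 1 to a suitable $M\subseteq[1,N/t]$.

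(i) Let $\delta>0$ be less than the lower density of $D$. For large $x$, the elements of $D$ in $(\delta x/2,x]$ have reciprocal sum at least $\delta/2$. Take the elements of $D$ in $\lceil4/\delta\rceil$ adjacent intervals of this form, the last one ending at $N/t$.

(ii) For the lower bound take $M=[cN,N/t]$ with any positive $c<1/(et)$. For the upper bound, note that the moduli of a $t$-system are less than $N/(t-1)$, and hence so is their number. Thus (3) gives
$$1\le\log\frac N{(t-1)\mu_t(N)}+\frac1{t-1}+o(1).$$

(iii) Put $x=N/(5t)$. Let $M$ consist of all integers in $[x,2x)$, the odd integers in $[2x,3x)$, and the integers prime to $6$ in $[3x,5x)$. Proper divisors of these numbers are less than $x$, and the reciprocal sum tends to $\log2+\frac12\log\frac32+\frac13\log\frac53>1.06$. ∎

By part (i), the moduli may for instance be large, squarefree and prime to any given integer, all at once. So none of the five restrictions on covers of $\mathbb Z$ recalled above survives on intervals.

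Theorem 1 also bears on local-global principles. Sun [15] proved that (1) is an exact cover of $\mathbb Z$ if it is an exact cover of $|\bigcup_s\{r/n_s:0\le r<n_s\}|$ consecutive integers. By Theorem 1, this number cannot be replaced by any fixed multiple of $\max_s n_s$. The situation changes if the classes are known to be disjoint in all of $\mathbb Z$.

**Theorem 2.** *If the classes in (1) are pairwise disjoint and cover $\max_s n_s$ consecutive integers, then they cover $\mathbb Z$.*

The nonzero classes modulo $n$ show that this is sharp. Crittenden and Vanden Eynden [3] conjectured that $k\ge t$ classes with moduli at least $t$ cover $\mathbb Z$ as soon as they cover $t2^{k-t+1}$ consecutive integers. They proved this for $t\le2$ in [2], and Simpson [14] reduced it for each $t$ to a bounded range of $k$. We do not settle the general conjecture, but Theorem 2 gives the disjoint case.

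**Corollary 2.** *The Crittenden–Vanden Eynden conjecture holds, for all $k$ and $t$, for pairwise disjoint classes.*

*Proof.* Use induction on $k$. The case $k=t-1$ is vacuous, since $t-1$ such classes cannot cover $t$ consecutive integers. Let $k\ge t$. If no modulus exceeds $t2^{k-t+1}$, apply Theorem 2. Otherwise some class has at most one point in the covered interval. The other $k-1$ classes then cover one half of that interval, and the induction hypothesis applies. ∎

Theorem 1 is proved by the absorption method, systematized by Rödl, Ruciński and Szemerédi [13]. The main step is to construct, for each point $u$, two small exact covers of sets that differ only in $u$. Section 2 contains this construction and the other lemmas, and Section 3 contains the proofs of the theorems.

## 2. Some Lemmas

We may assume that $\varepsilon<1$. Fix
$$K=\lceil2/\varepsilon\rceil,\qquad J=[-K,K]\setminus\{0\}.$$
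Throughout, $N$ is large in terms of $\varepsilon$, and implied constants depend only on $\varepsilon$. Elements of $[1,N]$ are called *points*. A class with modulus at least $\varepsilon N$ contains at most $K$ points, and two distinct points lie together in at most $K$ such classes.

In Lemmas 1–3, $M_1$ is a subset of $[\varepsilon N,N]$ with $|M_1|\ge\varepsilon N$. The first lemma is the usual Cauchy–Schwarz count of Hilbert cubes in a dense set.

**Lemma 1.** *There are $\eta,c>0$, depending only on $\varepsilon$, such that at least $cN^{2K+1}$ integer tuples $(n,(d_j)_{j\in J})$ satisfy*
$$n+\sum_{j\in S}d_j\in M_1\quad(S\subseteq J),\qquad jd_j>0\ \text{ and }\ \eta N\le|d_j|\le\frac N{K(K+1)}\quad(j\in J). \tag{4}$$

*Proof.* Cut $(0,N]$ into $K(K+1)$ intervals of equal length. One of them contains a set $B\subseteq M_1$ with $|B|\gg N$.

For $\mathbf d=(d_1,\dots,d_i)\in\mathbb Z^i$, let $q(\mathbf d)$ count the integers $n$ such that $n+\sum_{j\in S}d_j\in B$ for all $S\subseteq[1,i]$. Put $Q_i=\sum_{\mathbf d}q(\mathbf d)$. Then $Q_0=|B|$, and since $q(\mathbf d)=0$ unless all $|d_j|<N$,
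$$Q_{i+1}=\sum_{\mathbf d\in\mathbb Z^i}q(\mathbf d)^2\ge\frac{Q_i^2}{(2N)^i}.$$
Hence $Q_{2K}\gg N^{2K+1}$.

Index the $2K$ steps by $J$. The upper bounds on $|d_j|$ in (4) hold by the choice of $B$. Only $O((\eta N+1)N^{2K})$ tuples have some $|d_j|<\eta N$, which is less than half of them if $\eta$ is small. Finally, replacing $(n,d_j)$ by $(n+d_j,-d_j)$ permutes the remaining tuples, so all sign patterns of $(d_j)$ occur equally often among them. ∎

The next identity rests on an alternating sum over subsets that factors into binomials, one of which vanishes. Such sums are familiar in the study of covers (see, e.g., [16, Lemma 1]). Products of binomials also describe the switching components of discrete tomography [7].

**Lemma 2.** *Suppose that $(n,(d_j))$ satisfies (4), and let $u$ be a point. For $S\subseteq J$ put*
$$n_S=n+\sum_{j\in S}d_j,\qquad u_S=u-\sum_{j\in S}jd_j.$$
*Then each point of $u_S(n_S)$ has the form $u_S+in_S$ with $|i|\le K$, and every point $x$ satisfies*
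$$\sum_{S\subseteq J}(-1)^{|S|}[\![x\in u_S(n_S)]\!]=\sum_{S\subseteq J}(-1)^{|S|}[\![x=u_S]\!]. \tag{5}$$

*Proof.* As $\sum_{j\in J}|j|=K(K+1)$, we have $1-N\le u_S\le N$. So $|x-u_S|<2N\le Kn_S$ for every point $x$, which gives the first assertion.

The left side of (5) is therefore the coefficient of $z^x$ in the Laurent polynomial
$$\sum_{i=-K}^K\sum_{S\subseteq J}(-1)^{|S|}z^{u_S+in_S}=\sum_{i=-K}^Kz^{u+in}\prod_{j\in J}\big(1-z^{(i-j)d_j}\big).$$
For $i\ne0$ the factor with $j=i$ is zero. The term with $i=0$ gives the right side of (5). ∎

An *absorber* with *root* $u\in[1,N]$ is a pair $G=(G^+,G^-)$ of systems of residue classes with the following two properties. All the moduli in $G^+$ and $G^-$ together are distinct elements of $M_1$, and for every point $x$,
$$w_{G^+}(x)\le1,\qquad w_{G^-}(x)\le1,\qquad w_{G^+}(x)-w_{G^-}(x)=[\![x=u]\!]. \tag{6}$$

Let $V$ be the disjoint union of $[1,N]$ and a copy of $M_1$, and call its elements *vertices*. The vertices of a residue class are its points and its modulus. The vertices of an absorber $G$ are those of its classes, and they form the set $V(G)$.

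**Lemma 3.** *There are a nonempty finite set $\Omega$ and absorbers $G=G(u,\omega)$ with root $u$, for $u\in[1,N]$ and $\omega\in\Omega$, each having $O(1)$ classes, such that the following holds. For a property $P$, let $\lambda(P)$ be $|\Omega|^{-1}$ times the number of pairs $(u,\omega)$ satisfying $P$. Then*
$$\lambda(C\in G^+)=O(1/N)\quad\text{for each residue class }C, \tag{7}$$
$$\lambda(v,v'\in V(G))=O(1/N)\quad\text{for any two distinct vertices }v,v', \tag{8}$$
$$\lambda(v\in V(G))=O(1)\quad\text{for each vertex }v. \tag{9}$$

*Proof.* The right side of (5) consists of the wanted term $[\![x=u]\!]$ and of terms located at least $\eta N$ to the left of $u$. We cancel the latter by applying (5) again with new parameters, and continue until they leave the interval.

Put $L=\lceil1/\eta\rceil$, and consider words $\tau$ of length at most $L$ whose letters are the nonempty subsets of $J$. To each word $\tau$ of length less than $L$ attach variables $n_\tau$ and $d_{\tau,j}$ $(j\in J)$. Let $q$ be the total number of variables. Define linear forms $p_\tau$ and signs $\chi_\tau$ by taking $p_\tau=0$ and $\chi_\tau=1$ for the empty word, and
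$$p_{\tau S}=p_\tau-\sum_{j\in S}jd_{\tau,j},\qquad \chi_{\tau S}=-(-1)^{|S|}\chi_\tau.$$
The variables occurring in $p_\tau$ determine $\tau$, so these forms are distinct. For $\tau$ of length less than $L$, any $S\subseteq J$ and $|i|\le K$, define also
$$g_{\tau,S}=n_\tau+\sum_{j\in S}d_{\tau,j},\qquad f_{\tau,S,i}=p_\tau+in_\tau+\sum_{j\in S}(i-j)d_{\tau,j}.$$
Any two of the forms $g_{\tau,S}$ are linearly independent.

We claim that a given form equals $f_{\tau,S,i}$ for at most two triples $(\tau,S,i)$. If $i\ne0$, then $n_\tau$ is the only $n$-variable in $f_{\tau,S,i}$, so the form determines $\tau$ and $i$, and then $S\setminus\{i\}$. If $i=0$, no $n$-variable occurs, and the form is $p_\tau$ for $S=\emptyset$ and $p_{\tau S}$ otherwise. The claim follows.

Let $\Omega_0\subseteq[-N,N]^q$ be the set of assignments for which every tuple $(n_\tau,(d_{\tau,j}))$ satisfies (4). By Lemma 1, $|\Omega_0|\gg N^q$. A nontrivial linear equation has $O(N^{q-1})$ solutions in $[-N,N]^q$. Delete the assignments at which two different forms $f$, or two different forms $g$, take the same value. The remaining set $\Omega$ still has $|\Omega|\gg N^q$. Consequently,
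$$r\text{ linearly independent forms take prescribed values on a proportion }O(N^{-r})\text{ of }\Omega. \tag{10}$$

Fix $u$ and $\omega\in\Omega$, and evaluate all forms at $\omega$. Call $\tau$ *active* if $u+p_\tau\ge1$. By (4), $p_{\tau S}\le p_\tau-\eta N$. So if $\tau$ is active, then $u+p_\tau$ is a point, all prefixes of $\tau$ are active, and $\tau$ has length less than $L$. For each active $\tau$ and each $S\subseteq J$, put the class
$$C_{\tau,S}=(u+f_{\tau,S,0})+g_{\tau,S}\mathbb Z$$
into $G^+$ or $G^-$ according to the sign of $(-1)^{|S|}\chi_\tau$. There are $O(1)$ such classes, and their moduli are distinct elements of $M_1$.

Apply Lemma 2 at each point $u+p_\tau$ with $\tau$ active. For every point $x$ this gives
$$w_{G^+}(x)-w_{G^-}(x)=\sum_{\tau\ \mathrm{active}}\Big(\chi_\tau[\![x=u+p_\tau]\!]-\sum_{S\ne\emptyset}\chi_{\tau S}[\![x=u+p_{\tau S}]\!]\Big)=[\![x=u]\!].$$
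The last equality holds because inactive words $\tau S$ contribute nothing, while each nonempty active word occurs twice with opposite signs.

By Lemma 2 again, each point of $C_{\tau,S}$ is one of the numbers $u+f_{\tau,S,i}$. By our claim and the choice of $\Omega$, a point therefore lies in at most two classes of $G$. These cannot have the same sign, since $w_{G^+}-w_{G^-}$ takes only the values $0$ and $1$ on points. This proves (6).

It remains to count. There are $O(1)$ forms, so we may fix the ones involved.

For (7), the equality $C_{\tau,S}=C$ prescribes the value of $g_{\tau,S}$, and for each $\omega$ it allows at most $K$ values of $u$. Now use (10).

For (8) there are three cases.

- If $v,v'$ are points, then $v=u+f$ and $v'=u+f'$ for two different forms $f,f'$. So $f-f'$ is prescribed, and $\omega$ determines $u$.
- If one is a point and the other a modulus, then a form $g$ is prescribed, and $\omega$ determines $u$.
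- If both are moduli, then two independent forms $g$ are prescribed, and there are $N$ choices for $u$.

In each case (10) gives $O(1/N)$. Every absorber has at least two vertices, so (9) follows by summing (8) over $v'$. ∎

Suppose that the edges of a hypergraph carry nonnegative weights. The *load* of a vertex, or of a pair of distinct vertices, is the total weight of the edges containing it. We use Kahn's fractional form [10] of the Frankl–Rödl–Pippenger theorem:

*For every $r\ge2$ and $\gamma>0$ there is an $\alpha>0$ with the following property. If a weighted $r$-uniform hypergraph has total weight $W$, all vertex loads at most $1$, and all pair loads at most $\alpha$, then it has at least $(1-\gamma)W$ pairwise disjoint edges.*

The following consequence is standard.

**Lemma 4.** *Consider a weighted hypergraph on $V$ whose edges are nonempty and have size $O(1)$. Suppose that, uniformly as $N\to\infty$, each point has load $1+o(1)$, each other vertex has load at most $1+o(1)$, and each pair has load $o(1)$. Then some pairwise disjoint edges of positive weight cover all but $o(N)$ points.*

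*Proof.* Discard the edges of weight zero, and scale the weights by $1-o(1)$ so that no vertex load exceeds $1$. Raise the load of each vertex in $M_1$ to $1$ by adding a singleton edge.

Let $r$ be a constant exceeding all edge sizes, let $\theta(e)$ be the weight of $e$, and put $y=\sum_e\theta(e)(r-|e|)$. Then $y$ has order $N$. Take a set $Y$ of $\lceil y\rceil$ new vertices, and share the weight of each edge $e$ equally among the $r$-sets $e\cup T$ with $T\subseteq Y$.

In the resulting $r$-uniform hypergraph, all vertex loads lie between $1-o(1)$ and $1$, and pairs meeting $Y$ have load $O(1/N)$. The total weight is $(1-o(1))|V\cup Y|/r$. By Kahn's theorem, some pairwise disjoint edges cover all but $o(N)$ vertices. Now remove $Y$ and the added singletons. ∎

## 3. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Each term in (2) is at most $1/(\varepsilon N)$, so $|M|\ge\varepsilon N$. Set aside a subset $M_2\subseteq M$ with $|M_2|=\lfloor\varepsilon^2N/2\rfloor$, and put
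$$M_1=M\setminus M_2,\qquad \sigma=\sum_{n\in M_1}\frac1n.$$
Then $1+\varepsilon/2\le\sigma\le1/\varepsilon$ and $|M_1|\ge\varepsilon N$.

Take the absorbers provided by Lemma 3. By (7) and (9), we can choose $\rho\in(0,1/2)$, depending only on $\varepsilon$, such that
$$\beta(C):=\frac1{\sigma n}-\rho\,\lambda(C\in G^+)\ge0$$
for every class $C$ with modulus $n\in M_1$, and
$$\frac1\sigma+\rho\,\lambda(n\in V(G))\le1\quad\text{for every modulus }n\in M_1. \tag{11}$$
A point $x$ lies in exactly one class for each modulus. By (6), it lies in exactly one class of $G^+$ whenever $x\in V(G)$. Hence
$$\sum_{C\ni x}\beta(C)=1-\rho\,\lambda(x\in V(G)). \tag{12}$$

Choose a random set $R$ of points, including each point independently with probability $\rho$. Form a weighted hypergraph on $V$ with two kinds of edges, adding the weights of any edges that coincide.

- A class $C$ with modulus in $M_1$ and with $p$ points gives the edge formed by its vertices. Its weight is $\beta(C)(1-\rho)^{-p}$ if $C\cap R=\emptyset$, and $0$ otherwise.
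- An absorber $G=G(u,\omega)$ with $p$ points gives the edge $V(G)$. Its weight is $|\Omega|^{-1}(1-\rho)^{-(p-1)}$ if $V(G)\cap R=\{u\}$, and $0$ otherwise.

Two vertices lie together in at most $K$ edges of the first kind, and $\beta(C)=O(1/N)$. Together with (8), this shows that the pair loads are $O(1/N)$, even if every edge is given its largest possible weight.

We next compute the expected loads. Given that a point $x$ is in $R$, only the $|\Omega|$ absorbers with root $x$ can contribute to its load, and each has conditional expected weight $|\Omega|^{-1}$. So the conditional expected load is $1$. Given that $x\notin R$, the absorbers with root $x$ contribute nothing, and by (12) the conditional expected load is
$$\frac1{1-\rho}\sum_{C\ni x}\beta(C)+\frac\rho{1-\rho}\big(\lambda(x\in V(G))-1\big)=1.$$
By (11), the expected load of each modulus is at most $1$.

Moving one point $y\ne v$ into or out of $R$ affects only edges containing $y$, so it changes the load of a vertex $v$ by $O(1/N)$. We use McDiarmid's inequality [11]: a function of at most $N$ independent variables, each affecting it by at most $b$, differs from its mean by more than $\Delta$ with probability at most $2\exp(-2\Delta^2/(Nb^2))$. Apply it with $\Delta=N^{-1/3}$, after conditioning on whether $v\in R$ when $v$ is a point. A union bound over $v$ shows that the hypotheses of Lemma 4 hold with probability $1-o(1)$.

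For each point $x$, let
$$M_2(x)=\{n\in M_2:\ x(n)\cap[1,N]\subseteq R\cup\{x\}\}.$$
The expected size of this set is at least $\rho^K|M_2|$, and moving one point into or out of $R$ changes its size by at most $K$. So, again with probability $1-o(1)$,
$$|M_2(x)|\ge\tfrac12\rho^K|M_2|\gg N\quad\text{for every point }x. \tag{13}$$

Fix a set $R$ with all these properties. Lemma 4 selects classes and absorbers with pairwise disjoint vertex sets, leaving a set $Z$ of $o(N)$ points uncovered. The selected edges have positive weight, so every point of $R\setminus Z$ is the root of a selected absorber.

Now treat the points $z\in Z$ one at a time. For each, choose a modulus $n\in M_2(z)$ not chosen before, such that the points of $z(n)$ other than $z$ lie neither in $Z$ nor in a class chosen for an earlier point of $Z$. There are at most $(K+1)|Z|$ points to avoid, and each excludes at most $K$ moduli. Fewer than $|Z|$ moduli have been chosen before. Thus only $o(N)$ moduli are excluded, and by (13) a choice is always possible.

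The new classes have no point in common, and together their points form $Z\cup R'$ for some $R'\subseteq R\setminus Z$. Let $A$ consist of these new classes, the classes selected by Lemma 4, and one half of each selected absorber $G$: take $G^-$ if the root of $G$ lies in $R'$, and $G^+$ otherwise.

By (6), every point lies in exactly one class of $A$. The moduli from $M_1$ are distinct, because they are distinct within each absorber and the selected edges are disjoint. The moduli from $M_2$ are distinct by construction. So $A$ is the required exact cover. ∎

*Proof of Theorem 2.* We use a trigonometric polynomial going back to Fejér. Tan and Zhang [17] recently applied the same positivity argument to nonnegative multiples of cyclotomic polynomials.

Let $n=\max_sn_s$. After a translation, we may assume that $[1,n]$ is covered. Choose an integer $q\ge2$ such that $P=qn$ is divisible by every $n_s$, and put
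$$T(\theta)=\frac{1+\cos q\theta}{\cos\theta-\cos(\pi/q)}.$$
This is a polynomial of degree $q-1$ in $\cos\theta$. The numerator has a double zero at each odd multiple of $\pi/q$, while the zeros of the denominator are simple. So $T$ vanishes at these $q$ equally spaced points of the circle, and averaging over them shows that its constant Fourier coefficient is $0$. At all other points of $(\pi/q,\,2\pi-\pi/q)$ we have $T<0$.

Since the classes are disjoint, $f=1-w_A$ is nonnegative. As $P/n_s\ge q$ for every $s$,
$$\sum_{x=1}^Pf(x)e^{2\pi irx/P}=0\qquad\text{for all integers }r\text{ with }0<|r|<q.$$
With $\theta_x=\pi(2x-n-1)/P$, it follows that
$$\sum_{x=n+1}^Pf(x)T(\theta_x)=\sum_{x=1}^Pf(x)T(\theta_x)=0.$$
For $n<x\le P$, the angle $\theta_x$ lies in $(\pi/q,\,2\pi-\pi/q)$. It is not an odd multiple of $\pi/q$, because $2n\nmid2x-1$. Hence $T(\theta_x)<0$ for all these $x$, which forces $f(x)=0$. As $f$ has period $P$, it vanishes identically. ∎
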